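\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ph}[1]{(\tfrac12)_{#1}}

\allowdisplaybreaks

\begin{document}

\title[Heat coefficients of symmetric spaces]{On the growth of the heat coefficients associated with symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic behaviour of the heat coefficients of Riemannian symmetric spaces of arbitrary rank. In particular we prove the conjecture of Gilkey and Miatello that they grow factorially whenever the Plancherel density is not a polynomial. For an irreducible space we express the leading term by means of the shortest closed geodesics of the compact form, and we show that the factorial growth persists on homogeneous vector bundles.
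\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

We write $\ph{n}=\Gamma(n+1/2)/\Gamma(1/2)$, and denote by $|S^k|$ the volume of the $k$-dimensional unit sphere, so that $|S^0|=2$. All symmetric spaces are Riemannian and simply connected.

Let $X$ be a symmetric space of dimension $d$, and $L$ its non-negative Laplacian, or more generally an invariant operator of Laplace type on a homogeneous vector bundle (see Section \ref{sec-3} for the precise setting). The heat coefficients $a_n$ are defined by
\begin{equation}\label{heat}
\tr e^{-tL}(x,x)\sim(4\pi t)^{-d/2}\sum_{n\geq0}a_nt^n\qquad(t\to+0),
\end{equation}
and we call $\sum a_nt^n$ the heat series. Multiplied by the volume, the $a_n$ give the heat trace coefficients of every closed manifold covered by $X$. For instance, the heat series of the scalar Laplacian on the unit sphere $S^2$ is $e^{t/4}g(t)$, where
\begin{equation}\label{S2}
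g(t)=\sum_{n\geq0}2(1-2^{1-2n})\zeta(2n)\ph{n}\Bigl(\frac{t}{\pi^2}\Bigr)^n .
\end{equation}

In rank one the coefficients were computed by Cahn and Wolf \cite{CW}, and for vector bundles by Miatello \cite{Mi}. A generating function in arbitrary rank was found by Avramidi \cite{Av1,Av2}. The behaviour of heat coefficients as $n\to\infty$ was studied for plane domains by Berry and Howls \cite{BH}, who predicted a factorial growth at a rate governed by a periodic orbit. Van den Berg, Gilkey and Kirsten \cite{BGK} then obtained factorial upper bounds for real analytic metrics. The Borel transform of the heat series was analysed for hyperbolic spaces by Dunne \cite{Du}, and a general framework for such questions was set up by Li, Li and Tang \cite{LLT}.

Gilkey and Miatello \cite{GM} considered the scalar Laplacian of a symmetric space. They proved that the $a_n$ decay factorially if the Plancherel density (of $X$ or of its noncompact dual) is a polynomial, and that $|a_n|\approx C^nn!$ for the even-dimensional spaces of rank one. They conjectured that the latter behaviour occurs whenever the density is not a polynomial. By the Gindikin--Karpelevich formula \cite[Chapter IV, Theorem 6.14]{He2}, the density is a polynomial multiplied by one factor $\tanh$ or $\coth$ for each positive restricted root of odd multiplicity. Accordingly we call $X$ \emph{even} if all restricted roots have even multiplicity, and \emph{odd} otherwise. The conjecture concerns the odd spaces.

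In the present paper we prove this conjecture in a more precise form, and extend it to vector bundles. Suppose that $X$ is irreducible, compact and odd. Let $\kappa$ be its maximal sectional curvature, and $m$ the multiplicity of its highest restricted root. The unit vectors at a given point which are tangent to the shortest closed geodesics form a submanifold $Z$ of the unit sphere, of dimension $D$, say. We will show that, for the scalar Laplacian,
\begin{equation}\label{main}
a_n=(-1)^{(m-1)/2}\,\frac{\vol(Z)}{\pi^{1+D/2}}\,\Gamma\Bigl(n+\frac D2\Bigr)\Bigl(\frac{\kappa}{\pi^2}\Bigr)^n\Bigl(1+O\Bigl(\frac1n\Bigr)\Bigr).
\end{equation}
For $X=SU(k)/SO(k)$, which has rank $k-1$, this reads
\begin{equation}\label{SUSO}
a_n\sim\frac{2^{k-1}}{\sqrt{\pi}\,(k-2)!}\,\Gamma\Bigl(n+k-\frac32\Bigr)\Bigl(\frac{\kappa}{\pi^2}\Bigr)^n
\end{equation}
(see Example \ref{ex-2}). For a vector bundle the main term of \eqref{main} is multiplied by the trace of the holonomy along the geodesics (Theorem \ref{thm-irr}). This trace may vanish, and in a reducible space the main terms of different factors may cancel. We will show that in both situations the growth is still factorial (Theorem \ref{thm-gen}). The conjecture is contained in Corollary \ref{cor}.

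In Section \ref{sec-2} we prove a general formula (Theorem \ref{thm-poly}), which expresses certain Gaussian integrals attached to root systems as polynomials in a few standard divergent series. In Section \ref{sec-3} we apply it to the heat series, and in Section \ref{sec-4} we evaluate two partial derivatives of the resulting polynomial. After some lemmas on formal power series in Section \ref{sec-5}, the main theorems are proved in Section \ref{sec-6}. Their sharpness is discussed in the last section.

\section{A general formula}\label{sec-2}

Let $V$ be a Euclidean space of dimension $r$, identified with its dual. For a function $\varphi$ holomorphic near the origin of $V_{\mathbb C}$, with homogeneous components $\varphi_0,\varphi_1,\ldots$, define the formal power series
\begin{equation}\label{Gdef}
\G\varphi=\sum_{n\geq0}\frac{1}{(4\pi t)^{r/2}}\int_Ve^{-|x|^2/4t}\varphi_{2n}(x)\,dx
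=\sum_{n\geq0}\frac{\Gamma(n+r/2)}{\Gamma(r/2)}\,\mu(\varphi_{2n})(4t)^n,
\end{equation}
where $\mu$ denotes the mean over the unit sphere of $V$. The map $\G$ is multiplicative on functions which depend on mutually orthogonal sets of coordinates. For real $\nu\neq0$ put
$$
w_\nu=\sum_{n\geq0}\ph{n}(t/\nu)^n .
$$
For $A>0$, let $\mathcal O_A$ be the set of all $\sum f_nt^n\in\mathbb C[[t]]$ such that $f_n=O(n!\,\omega^{-n})$ for some $\omega>4A$. This is a subring of $\mathbb C[[t]]$ which contains all convergent series and is stable under $t\mapsto-t$. If $F$ is a polynomial over $\mathcal O_A$ in finitely many indeterminates $Y_\nu$, then $F(w)$ denotes its value at $Y_\nu=w_\nu$.

Let $H$ be an affine hyperplane of $V$ with $0\notin H$; we use the same letter for its complexification. Its \emph{level} is $\nu(H)=\operatorname{dist}(0,H)^2/4$. Let $\ell_H$ be the affine function with $\ell_H|_H=0$ and $\ell_H(0)=1$, and let $p_H$ be the orthogonal projection onto $H$. By \eqref{Gdef} with $r=1$ we have
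\begin{equation}\label{Gell}
\G(1/\ell_H)=w_{\nu(H)}.
\end{equation}
For a meromorphic function $\psi$ with at most a simple pole along $H$, put
$$
R_H\psi=(\ell_H\psi)\circ p_H,\qquad E_H\psi=\ell_H^{-1}R_H\psi .
$$
These vanish if and only if $\psi$ has no pole along $H$.

By a \emph{graded root system} we mean a reduced root system $\Phi\subset V$, which need not span $V$, together with a map $\varepsilon:\Phi\to\{\pm1\}$ such that $\varepsilon(-\alpha)=\varepsilon(\alpha)$, and $\varepsilon(\alpha+\alpha')=\varepsilon(\alpha)\varepsilon(\alpha')$ whenever $\alpha,\alpha',\alpha+\alpha'\in\Phi$. A root $\alpha$ is called compact if $\varepsilon(\alpha)=1$, and noncompact otherwise. Define
\begin{equation}\label{psi}
\psi_{\Phi,\varepsilon}(x)=\prod_{\alpha\in\Phi_+}\alpha(x)\Bigl(\sin\frac{\alpha(x)}2\Bigr)^{\varepsilon(\alpha)} .
\end{equation}
Each factor is even in $\alpha$, so the choice of the positive system $\Phi_+$ is irrelevant. The poles of \eqref{psi} are simple, and lie along the hyperplanes $\beta(x)=2\pi j$, where $\beta$ is a noncompact root and $j$ is a positive integer. The level of this hyperplane is $\pi^2j^2/|\beta|^2$.

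\begin{theorem}\label{thm-poly}
Let $(\Phi,\varepsilon)$ be a graded root system, and let $A>0$ satisfy
\begin{equation}\label{adm}
|\beta|^2\leq\pi^2/A\qquad\text{for every noncompact root }\beta .
\end{equation}
Let $\psi=P\psi_{\Phi,\varepsilon}$ with an entire function $P$. Then there is a polynomial $F$ over $\mathcal O_A$, in finitely many $Y_\nu$ with $A\leq\nu\leq4A$, such that $\G\psi=F(w)$ and
\begin{equation}\label{deriv}
\frac{\partial F}{\partial Y_\nu}(w)=\sum_{\nu(H)=\nu}\G(R_H\psi)\qquad(A\leq\nu\leq4A),
\end{equation}
where $H$ runs over the polar hyperplanes of $\psi_{\Phi,\varepsilon}$ of level $\nu$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the linear span of the functions $P\psi_{\Psi,\eta}$, where $P$ is entire and $(\Psi,\eta)$ is any graded root system with $\Psi\subset\Phi$ which satisfies \eqref{adm}. Let $\mathcal H$ be the finite set of the hyperplanes $\alpha(x)=2\pi j$ ($\alpha\in\Phi$, $j\geq1$) whose levels lie in $[A,4A]$. Every other polar hyperplane of an element of $\mathcal V$ has level greater than $4A$.

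We begin by showing that $R_H$ and $E_H$ map $\mathcal V$ into itself for $H\in\mathcal H$. It is enough to consider $P\psi_{\Psi,\eta}$ and $H=\{\beta=2\pi j\}$ with $\beta\in\Psi$ noncompact. On $H$ we have
\begin{equation}\label{onH}
\ell_H\,\frac{\beta/2}{\sin(\beta/2)}=(-1)^{j+1},\qquad \sin\frac{\alpha+\beta}2=(-1)^j\sin\frac\alpha2 .
\end{equation}
The set $\Psi\setminus\{\pm\beta\}$ is a disjoint union of $\beta$-strings, of lengths at most $4$. They occur in opposite pairs, and in \eqref{psi} we may take one string from each pair. The sign $\eta$ alternates along a string. Hence, by \eqref{onH}, the sines cancel on $H$ for a string of even length, and only a polynomial remains. The strings of odd length are those whose centre $\gamma$ belongs to $\Psi'=\Psi\cap\beta^\perp$. Such a string contributes
\begin{equation}\label{odd}
\gamma\Bigl(\sin\frac\gamma2\Bigr)^{\eta(\gamma)}\qquad\text{or}\qquad
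(\gamma^2-4\pi^2j^2)\,\gamma\Bigl(\sin\frac\gamma2\Bigr)^{-\eta(\gamma)},
\end{equation}
according as its length is $1$ or $3$. Put $\eta'(\gamma)=\eta(\gamma)$ in the first case and $\eta'(\gamma)=-\eta(\gamma)$ in the second. Then
\begin{equation}\label{res}
R_H(P\psi_{\Psi,\eta})=P'\psi_{\Psi',\eta'}
\end{equation}
with an entire function $P'$.

Here $\eta'$ is a grading. Indeed, consider the complex semisimple Lie algebra with root system $\Psi$. The Weyl element of the $SL_2$ attached to $\beta$ acts on the root space of $\gamma\in\Psi'$ by the scalar $\eta'(\gamma)/\eta(\gamma)$, and this scalar is multiplicative because the action is by an automorphism. In the second case of \eqref{odd} we have $|\gamma|=|\beta|$, so $(\Psi',\eta')$ satisfies \eqref{adm}. Thus \eqref{res} belongs to $\mathcal V$. Since $1/\ell_H$ is an entire multiple of $\beta/\sin(\beta/2)$, the same holds for $E_H(P\psi_{\Psi,\eta})$, with the root system $\Psi'\cup\{\pm\beta\}$.

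Next we show that the operators $E_H$ ($H\in\mathcal H$) are commuting idempotents on $\mathcal V$. Clearly $E_H^2=E_H$. A function in the image of $E_H$ has poles only along $H$ and along hyperplanes orthogonal to $H$. Hence $E_{H'}E_H=0$ if $H$ and $H'$ are distinct and not orthogonal. If they are orthogonal, then $E_{H'}E_H=(\ell_H\ell_{H'})^{-1}R_{H'}R_H$, and we have to prove
\begin{equation}\label{comm}
R_{H'}R_H(P\psi_{\Psi,\eta})=R_HR_{H'}(P\psi_{\Psi,\eta}).
\end{equation}
By symmetry we may assume that the left-hand side is not zero. Then $H=\{\beta=2\pi j\}$ and $H'=\{\gamma=2\pi j'\}$, where $\beta,\gamma\in\Psi$ and $\eta(\beta)=\eta'(\gamma)=-1$. Let $\Pi$ be the plane spanned by $\beta$ and $\gamma$. The function $P$ and the factors of the roots outside $\Pi$ are holomorphic at a generic point of $H\cap H'$, so they contribute equally to both sides. It remains to examine $\Psi\cap\Pi$, which is of type $A_1\times A_1$, $B_2$ or $G_2$. In the first case \eqref{comm} is obvious.

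Suppose that the type is $B_2$ and $\beta,\gamma$ are short. Then $\eta(\gamma)=1$, so $\beta+\gamma$ is noncompact, and \eqref{adm} gives $2|\beta|^2\leq\pi^2/A$. As the levels of $H$ and $H'$ are at most $4A$, we get $j=j'=1$. But then the second expression in \eqref{odd} has no pole along $H'$, contrary to our assumption.

In the remaining cases both $\beta$ and $\gamma$ are noncompact. Put
$$
Q_k=\frac{\sin((\beta+k\gamma)/4)}{\sin((\beta-k\gamma)/4)}\qquad(k=1,3).
$$
This function equals $(-1)^{j+1}$ on $H$ and $(-1)^{j'}$ on $H'$. If the type is $B_2$ and $\beta,\gamma$ are long, then the other roots $(\beta\pm\gamma)/2$ contribute $(\beta^2-\gamma^2)Q_1^{\pm1}/4$. By \eqref{adm} we have $j,j'\in\{1,2\}$. If $j\neq j'$, the two values of $Q_1$ agree. If $j=j'$, both sides of \eqref{comm} vanish because of the factor $\beta^2-\gamma^2$. If the type is $G_2$, we may name the roots so that $\beta$ is long. The other roots $(\beta\pm\gamma)/2$ and $(\beta\pm3\gamma)/2$ contribute a polynomial times $(Q_1/Q_3)^{\pm1}$, and $Q_1/Q_3=1$ on both hyperplanes. This proves \eqref{comm}.

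Now we can write
$$
\psi=\sum_{S\subset\mathcal H}\psi_S,\qquad \psi_S=\prod_{H\in S}E_H\prod_{H\in\mathcal H\setminus S}(1-E_H)\,\psi ,
$$
and only the sets $S$ of mutually orthogonal hyperplanes contribute. For such $S$, the function $g_S=\psi_S\prod_{H\in S}\ell_H$ is constant along the normals of the members of $S$, and it has no pole along any member of $\mathcal H$. Therefore there is $\omega>4A$ such that $g_S$ is holomorphic on a neighbourhood of the compact set $\{zu\mid u\in V,\ |u|=1,\ z\in\mathbb C,\ |z|\leq2\sqrt\omega\}$. Cauchy's estimate and \eqref{Gdef} show that $\G g_S\in\mathcal O_A$. Define
$$
F=\sum_S(\G g_S)\prod_{H\in S}Y_{\nu(H)} .
$$
Then $\G\psi=F(w)$ by \eqref{Gell}. Moreover
$$
\frac{\partial F}{\partial Y_\nu}(w)=\sum_{\nu(H)=\nu}\ \sum_{S\ni H}\G(\ell_H\psi_S)=\sum_{\nu(H)=\nu}\G(\ell_HE_H\psi),
$$
which is \eqref{deriv}.
\end{proof}

\begin{remark}\label{rem-1}
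The passage from $\eta$ to $\eta'$ is the familiar rule for imaginary roots under a Cayley transform (see \cite[Chapter VI, \S7]{Kn}). The reduction to orthogonal families of roots, with a special role for $B_2$, is analogous to Herb's theory of two-structures \cite{Herb}. Some bound on the levels is needed in our proof: for two long roots of $B_2$ and $(j,j')=(1,3)$, the two sides of \eqref{comm} have opposite signs.
\end{remark}

\section{Application of Theorem \ref{thm-poly} to the heat series}\label{sec-3}

Let $X=U/K$ be an irreducible symmetric space of compact type. Here $U$ is compact, semisimple and simply connected, and $K$ is the (connected) fixed group of an involution $\theta$. Write $\mf u=\mf k\oplus\mf p$, and fix the invariant inner product on $\mf u$ which gives the metric of $X$ and is preserved by $\theta$. Volumes of subgroups and of their quotients refer to this inner product.

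Let $\tau\neq0$ be a finite-dimensional unitary representation of $K$, and $B$ a self-adjoint endomorphism commuting with $\tau$. We call
\begin{equation}\label{L}
L=\nabla^*\nabla+B
\end{equation}
a \emph{homogeneous Laplacian}, where $\nabla$ is the canonical connection of the bundle associated with $\tau$. The scalar Laplacian and the Hodge Laplacians are of this form. The same data define a homogeneous Laplacian on the noncompact dual $X^*$. Its heat coefficients satisfy
\begin{equation}\label{dual}
a_n(X^*,\tau,B)=(-1)^na_n(X,\tau,-B).
\end{equation}
In fact, the curvature tensors of the space and of the bundle, as well as $B$, are parallel. Hence $a_n$ is a universal homogeneous polynomial of degree $n$ in them (see \cite{Gi}), and both curvature tensors change sign under duality.

Let $\mf t$ be a maximal abelian subspace of $\mf k$. We regard roots and weights as real linear forms, so that $x\in\mf t$ has the eigenvalues $\sqrt{-1}\,\alpha(x)$. The centralizer of $\mf t$ is a Cartan subalgebra $\mf t\oplus\mf b$ of $\mf u$, with $\mf b\subset\mf p$. Let $\Phi\subset\mf t$ be the set of roots which vanish on $\mf b$. On the root space of $\alpha\in\Phi$, the involution $\theta$ acts by a sign $\varepsilon(\alpha)$, and $(\Phi,\varepsilon)$ is a graded root system. The other roots occur in pairs $\{\alpha,\theta\alpha\}$, and each pair contributes the weight $\alpha|_{\mf t}$ once to $\mf k_{\mathbb C}$ and once to $\mf p_{\mathbb C}$.

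There is no noncompact root if and only if $\mf b$ is maximal abelian in $\mf p$, that is, $\operatorname{rank}U=\operatorname{rank}K+\operatorname{rank}X$. By \cite[Chapter IX, Theorem 6.1]{He1}, this equality holds if and only if $X$ is even.

For a compact connected group $J$, let $W_J$ be its Weyl group and $\Delta_J$ the product of its positive roots. Let $N=\deg\Delta_K$, so that $\G(\Delta_K^2)$ is a positive multiple of $t^N$. Decompose $\tau$ into irreducible representations $\tau_i$ on which $B$ is a scalar, and put
\begin{equation}\label{psii}
\psi_i(x)=\tr\tau_i(\exp x)\,\Delta_K(x)^2\prod_{\alpha\in\Phi_+}\Bigl(\frac{\sin(\alpha(x)/2)}{\alpha(x)/2}\Bigr)^{\varepsilon(\alpha)}\qquad(x\in\mf t).
\end{equation}
Formula \eqref{fG} below is a form of Avramidi's generating function \cite{Av1,Av2}; we include its short derivation.

\begin{prop}\label{prop-heat}
The heat series $f$ of \eqref{L} on $X$ is
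\begin{equation}\label{fG}
f=\sum_ie^{c_it}\,\frac{\G\psi_i}{\G(\Delta_K^2)}
\end{equation}
with real constants $c_i$. If $X$ is even, then $|a_n|\leq C^{n+1}/n!$ for some $C$. In general, if $A$ satisfies \eqref{adm}, then $f=t^{-N}F(w)$ for a polynomial $F$ over $\mathcal O_A$ in finitely many $Y_\nu$ $(A\leq\nu\leq4A)$, and
\begin{equation}\label{fderiv}
t^{-N}\frac{\partial F}{\partial Y_\nu}(w)=\sum_ie^{c_it}\sum_{\nu(H)=\nu}\frac{\G(R_H\psi_i)}{\G(\Delta_K^2)} .
\end{equation}
\end{prop}

\begin{proof}
Sections of the bundle are $K$-equivariant functions on $U$. On these, the Laplacian of $U$ differs from $\nabla^*\nabla$ by the action of the Casimir element of $K$ in the fibre. Hence, if $h_t$ is the heat kernel of $U$, the left-hand side of \eqref{heat} equals
$$
\sum_ie^{c_i't}\int_Kh_t(k)\tr\tau_i(k)\,dk
$$
with real $c_i'$. For $x\in\mf k$, let $j_{\mf u}(x)$, $j_{\mf k}(x)$ and $j_{\mf p}(x)$ be the determinants of $(1-e^{-\ad x})/\ad x$ on $\mf u$, $\mf k$ and $\mf p$. It is well known (see \cite{Fe,Ca}) that, uniformly for small $x$,
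$$
h_t(\exp x)=(4\pi t)^{-\dim U/2}e^{ct-|x|^2/4t}j_{\mf u}(x)^{-1/2}+O(t^\infty)
$$
with a real constant $c$, and that $h_t=O(t^\infty)$ away from the identity. We have $dk=j_{\mf k}(x)dx$ and $j_{\mf u}=j_{\mf k}j_{\mf p}$. By the above description of the weights, the restriction of $(j_{\mf k}/j_{\mf p})^{1/2}$ to $\mf t$ is the product over $\Phi_+$ in \eqref{psii}. Thus Laplace's method and Weyl's integration formula on $\mf k$ give \eqref{fG}.

If $X$ is even, then $\psi_i$ is entire of exponential type. Its component of degree $2n$ is $O(C^n/(2n)!)$ on the unit sphere, and the bound for $a_n$ follows from \eqref{Gdef}. Finally, the compact roots of $\Phi$ are roots of $K$, so $\psi_i$ is an entire multiple of $\psi_{\Phi,\varepsilon}$. The last assertion therefore follows from Theorem \ref{thm-poly}.
\end{proof}

\section{The residues corresponding to $\nu=A$ and $\nu=4A$}\label{sec-4}

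In this section $X=U/K$ is irreducible, compact and odd. Then $\mf u$ is simple, since group manifolds are even. Let $\beta$ be a noncompact root of maximal length. We rescale the metric so that $|\beta|=1$, and take $A=\pi^2$.

If $\mf b\neq0$, then $\theta$ is outer, so all roots of $\mf u$ have the same length, and the restrictions to $\mf t$ of the roots outside $\Phi$ are shorter than $\beta$. Hence in all cases the noncompact roots of length $1$ are the longest weights of $\mf p_{\mathbb C}$. As $\mf p_{\mathbb C}$ is irreducible, or is the sum of an irreducible module and its dual, these roots form the set $\pm W_K\beta$. Any other noncompact root has squared length $1/2$ or $1/3$. Consequently, for $j=1,2$, the polar hyperplanes of $\psi_{\Phi,\varepsilon}$ of level $j^2A$ are exactly
\begin{equation}\label{hyps}
\{\beta'=2\pi j\}\qquad(\beta'\in\pm W_K\beta).
\end{equation}

A $\beta$-string of length $3$ or $4$ among the roots of $\mf u$ other than $\pm\beta$ can occur only when there are two root lengths, and then $\mf b=0$. Its two ends are longer than $\beta$, hence compact. Since $\varepsilon$ alternates along the string, the length $4$ is impossible, and the centre of a string of length $3$ is noncompact. Denote these centres by $\pm\gamma_1,\ldots,\pm\gamma_b$, where $b\geq0$.

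Let $\mf s\cong\mf{su}(2)$ be the subalgebra attached to $\beta$. It has an orthonormal basis $e_1=\beta\in\mf t$ and $e_2,e_3\in\mf p$, with $[e_1,e_2]=e_3$, $[e_2,e_3]=e_1$, $[e_3,e_1]=e_2$. As an $\mf s$-module, $\mf u$ is the orthogonal sum
$$
\mf u=\mf z\oplus\mf u_{1/2}\oplus\mf s\oplus(\mf s\otimes\mf n).
$$
Here $\mf z$ is the centralizer of $\mf s$, and $(\ad e_i)^2=-1/4$ on $\mf u_{1/2}$ for $i=1,2,3$. The last summand comes from the strings of length $3$. Thus $\mf n$ is a $\mf z$-module of dimension $2b$, on which $\mf t'=\mf t\cap\beta^\perp$ has the weights $\pm\gamma_1,\ldots,\pm\gamma_b$. All four summands are stable under $\theta$, and with an obvious notation
\begin{equation}\label{kp}
\begin{split}
\mf k&=\mf z_{\mf k}\oplus\mf k_{1/2}\oplus\mathbb Re_1\oplus(e_2\otimes\mf n)\oplus(e_3\otimes\mf n),\\
\mf p&=\mf z_{\mf p}\oplus\mf p_{1/2}\oplus\mathbb Re_2\oplus\mathbb Re_3\oplus(e_1\otimes\mf n).
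\end{split}
\end{equation}
The spaces $\mf k_{1/2}$ and $\mf p_{1/2}$ are interchanged by $\ad e_2$, so they have the same dimension $q$.

We now identify the quantities $\kappa$, $m$, $Z$ and $D$ of Section \ref{sec-1}. We use Helgason's theorem \cite[Chapter VII, \S11]{He1}: the number $\kappa$ is the squared length of the highest restricted root, and the shortest closed geodesics of $X$ have length $2\pi/\sqrt\kappa$ and are permuted transitively by $U$.

\begin{lemma}\label{lem-geo}
We have $\kappa=|\beta|^2=1$, $m=2b+1$, $Z=\Ad(K)e_2$ and $D=q+m$. The holonomy along a shortest closed geodesic is conjugate to the involution $\tau(\exp2\pi e_1)$. The set $O=\pm\Ad(K)e_1\subset\mf k$ has dimension $D-1+2b$, and
\begin{equation}\label{volZO}
|S^{2b}|\vol(Z)=2\pi\vol(O).
\end{equation}
\end{lemma}

\begin{proof}
An element of $\mf z_{\mf p}$ maps each $e_i\otimes\mf n$ into itself and interchanges $\mf k$ and $\mf p$, so it annihilates $\mf s\otimes\mf n$. Let $\mf a$ be a maximal abelian subspace of $\mf p$ containing $e_2$. By \eqref{kp}, $\mf a\subset\mathbb Re_2\oplus\mf z_{\mf p}$, and the eigenvalues of $-(\ad e_2)^2$ on $\mf p$ belong to $\{0,1/4,1\}$. The eigenspace for $1$ is $\mf p_1=\mathbb Re_3\oplus(e_1\otimes\mf n)$, and it is centralized by $\mf a\cap e_2^\perp$. Hence $e_2$ is a restricted root of multiplicity $2b+1$, and $|\langle\alpha,e_2\rangle|\leq1/2$ for all restricted roots $\alpha\neq\pm e_2$. A longer restricted root would therefore be orthogonal to $e_2$. Since the longest roots span $\mf a$, we see that $e_2$ is one of them. This gives $\kappa$ and $m$.

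We have $\exp2\pi e_2=\exp2\pi e_1\in K$, and the square of this element is $1$. So the geodesic in the direction $e_2$ closes up at length $2\pi$, with the stated holonomy. By Helgason's theorem and $\Ad(\exp\pi e_1)e_2=-e_2$, we get $Z=\Ad(K)e_2$. The ranks of $\ad e_2$ and $\ad e_1$ on $\mf k$ are $q+1+2b$ and $q+4b$, and these are the dimensions of $Z$ and $O$.

Let $I$ be the set of pairs $(\Ad(k)e_2,\pm\Ad(k)e_3)$ with $k\in K$. It consists of one or two $K$-orbits, to which we give the quotient metric of $K$. Its tangent space at $(e_2,e_3)$ is the orthogonal complement of $\mf z_{\mf k}$ in $\mf k$. Consider the maps $I\to Z$, $(y,y')\mapsto y$ and $I\to O$, $(y,y')\mapsto[y,y']$. By \eqref{kp}, their differentials have the kernels $e_2\otimes\mf n$ and $\mathbb Re_1$, and both have the Jacobian $2^{-q}$ on the orthogonal complement of the kernel. The fibre of the first map over $e_2$ is identified, through $y'$, with a compact $2b$-dimensional submanifold of the unit sphere of $\mf p_1$ containing $\pm e_3$. It is therefore the whole sphere. The identification is isometric, because $\ad e_3$ maps $e_2\otimes\mf n$ isometrically onto $e_1\otimes\mf n$. In the fibre of the second map over $e_1$ we have $y'=[e_1,y]$ and $(\ad e_1)^2y=-y$, so $y\in\mathbb Re_2\oplus\mathbb Re_3$. This fibre is a circle of length $2\pi$. By the coarea formula, both sides of \eqref{volZO} equal $2^{-q}\vol(I)$.
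\end{proof}

\begin{prop}\label{prop-res}
Let $F$ be as in Proposition \ref{prop-heat}. For $j=1,2$ we have
\begin{equation}\label{lead}
t^{-N}\frac{\partial F}{\partial Y_{j^2A}}(w)=\sigma_j(-1)^b\,\tr\tau(\exp2\pi je_1)\,\frac{\vol(Z)}{\pi}\Bigl(\frac{\pi j^2}{t}\Bigr)^{(D-1)/2}+\cdots,
\end{equation}
where $\sigma_1=1$, $\sigma_2=\pm1$, and the dots stand for higher integral powers of $t$. In particular $F$ involves $Y_{4A}$, and it involves $Y_A$ if $\tr\tau(\exp2\pi e_1)\neq0$.
\end{prop}

\begin{proof}
Let $H=\{\beta=2\pi j\}$, and write its points as $2\pi je_1+y$ with $y\in\mf t'$. We compute the lowest term in $y$ of each factor of $R_H\psi_i$, using \eqref{onH} and \eqref{psii}. In the product over $\Phi_+$, the root $\beta$ gives $(-1)^{j+1}$, and so does each string of length $2$ at $y=0$. A string of length $1$ gives $1$ at $y=0$. The string with centre $\gamma=\gamma_l$ gives
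$$
\frac{2\gamma\sin(\gamma/2)}{\gamma^2-4\pi^2j^2}=-\frac{\gamma(y)^2}{(2\pi j)^2}+\cdots .
$$
Let $K_1$ be the centralizer of $e_1$ in $K$. It is connected, and its roots are the roots of $K$ orthogonal to $\beta$. Let $\Lambda$ be the product of $\alpha(e_1)^2$ over the remaining positive roots of $K$, whose number is $\frac12\dim O$. Since $\dim O-2b=D-1$, we obtain
\begin{equation}\label{low}
R_H\psi_i=\sigma_j(-1)^b\tr\tau_i(\exp2\pi je_1)\,(2\pi j)^{D-1}\Lambda\,(\Delta_{K_1}\gamma_1\cdots\gamma_b)^2+\cdots,
\end{equation}
where the omitted terms have higher degree.

If $J'\subset J$ are compact connected groups with a common maximal torus, then Weyl's integration formula on their Lie algebras gives
\begin{equation}\label{ratio}
\frac{\G(\Delta_J^2)}{\G(\Delta_{J'}^2)}=\frac{|W_J|}{|W_{J'}|}\cdot\frac{(4\pi t)^{\dim(J/J')/2}}{\vol(J/J')},
\end{equation}
and $|W_J|/|W_{J'}|$ is the Euler characteristic of $J/J'$. First take $(J,J')=(K,K_1)$. The orbit $\Ad(K)e_1$ has the volume $\Lambda\vol(K/K_1)$, and meets $\mf t$ in $|W_K|/|W_{K_1}|$ points. Hence, if $M$ is the cardinality of $\pm W_K\beta$,
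\begin{equation}\label{r1}
M\Lambda\,\frac{\G(\Delta_{K_1}^2)}{\G(\Delta_K^2)}=\vol(O)(4\pi t)^{-b-(D-1)/2}.
\end{equation}
Next we claim that
\begin{equation}\label{r2}
\frac{\G((\Delta_{K_1}\gamma_1\cdots\gamma_b)^2)}{\G(\Delta_{K_1}^2)}=\frac{2(4\pi t)^b}{|S^{2b}|}.
\end{equation}
This is trivial for $b=0$. For $b>0$, let $J$ be the identity component of the stabilizer of $e_2$ in $K$. Its Lie algebra is $\mf z_{\mf k}\oplus(e_2\otimes\mf n)$, with the Cartan subalgebra $\mf t'$, and $\Delta_J=\pm\Delta_{K_1}\gamma_1\cdots\gamma_b$. The stabilizer $J'$ of $e_3$ in $J$ has the Lie algebra $\mf z_{\mf k}$, so $\Delta_{J'}=\pm\Delta_{K_1}$. As in the proof of Lemma \ref{lem-geo}, $J/J'$ is isometric to the unit sphere of $\mf p_1$. In particular $J'$ is connected, and \eqref{r2} follows from \eqref{ratio}.

By the $W_K$-invariance of $\psi_i$ and the substitution $x\mapsto-x$, the $M$ hyperplanes \eqref{hyps} contribute equally to the term under consideration. Inserting \eqref{low}, \eqref{r1} and \eqref{r2} into \eqref{fderiv}, and using \eqref{volZO}, we arrive at \eqref{lead}. The last assertion holds because $\exp4\pi e_1=1$.
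\end{proof}

\section{Some lemmas}\label{sec-5}

We next need to read off the growth of the coefficients of $F(w)$ from the polynomial $F$. The first lemma is a variant, with two singularities, of results of Bender \cite{Be} and Borinsky \cite{Bo}.

Fix $\omega>0$. Let $\mathcal S_\omega$ be the set of all $f=\sum f_nt^n$ for which there exist power series $g^{\pm}=\sum g_j^\pm t^j$ such that, for every $J\geq0$,
\begin{equation}\label{S}
f_n=\sum_{j<J}\bigl(g_j^++(-1)^{n-j}g_j^-\bigr)\ph{n-j}\,\omega^{j-n}+O\bigl(\ph{n-J}\,\omega^{-n}\bigr)\qquad(n\to\infty).
\end{equation}
Considering even and odd $n$ separately, we see that $g^+$ and $g^-$ are determined by $f$. We denote them by $\partial_+f$ and $\partial_-f$.

\begin{lemma}\label{lem-der}
The set $\mathcal S_\omega$ is a ring, and $\partial_\pm:\mathcal S_\omega\to\mathbb C[[t]]$ are derivations.
\end{lemma}

\begin{proof}
Linearity is clear. Let $f,h\in\mathcal S_\omega$. By \eqref{S} with $J=0$, the coefficient of $t^n$ in $fh$ is
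$$
\sum_{i<J}(f_ih_{n-i}+h_if_{n-i})+O\Bigl(\omega^{-n}\sum_{i=J}^{n-J}\ph{i}\ph{n-i}\Bigr).
$$
Since the gamma function is logarithmically convex, each term of the last sum with $J<i<n-J$ is at most $\ph{J+1}\ph{n-J-1}=O(\ph{n-J}/n)$. Hence the whole sum is $O(\ph{n-J})$. Inserting the expansions of $h_{n-i}$ and $f_{n-i}$ to the order $J-i$, we obtain \eqref{S} for $fh$, with $g^\pm=f\partial_\pm h+h\partial_\pm f$.
\end{proof}

\begin{lemma}\label{lem-indep}
Let $F$ be a polynomial over $\mathcal O_A$ in finitely many $Y_\nu$ with $0<|\nu|\leq4A$.
\begin{enumerate}
\item[(i)] If $0<\omega\leq4A$ and $F$ involves no $Y_\nu$ with $|\nu|<\omega$, then $F(w)\in\mathcal S_\omega$ and $\partial_\pm(F(w))=(\partial F/\partial Y_{\pm\omega})(w)$.
\item[(ii)] If $F\neq0$, then $F(w)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $\mathcal O_A$ and the series $w_\nu$ with $|\nu|>\omega$ belong to $\mathcal S_\omega$, and are annihilated by $\partial_+$ and $\partial_-$. Also $w_{\pm\omega}\in\mathcal S_\omega$, with $\partial_\pm w_{\pm\omega}=1$ and $\partial_\mp w_{\pm\omega}=0$. Thus (i) follows from Lemma \ref{lem-der}.

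Suppose that $F$ is a counterexample to (ii) of the least total degree. It is not a constant. Let $Y_\nu$ be an indeterminate occurring in $F$ with $|\nu|$ minimal. By (i) with $\omega=|\nu|$, the non-zero polynomial $\partial F/\partial Y_\nu$ also vanishes at $w$, which is a contradiction.
\end{proof}

\section{The asymptotic formulas}\label{sec-6}

\begin{theorem}\label{thm-irr}
Let $X$ be an irreducible odd symmetric space of compact type, and let $\kappa$, $m$, $Z$ and $D$ be as in Section \ref{sec-1}. Let $L$ be a homogeneous Laplacian on $X$, and $\chi$ the trace of the holonomy of its bundle along a shortest closed geodesic. Then
\begin{equation}\label{asym}
a_n=\Bigl((-1)^{(m-1)/2}\,\frac{\chi\vol(Z)}{\pi^{1+D/2}}+O\Bigl(\frac1n\Bigr)\Bigr)\Gamma\Bigl(n+\frac D2\Bigr)\Bigl(\frac\kappa{\pi^2}\Bigr)^n .
\end{equation}
On the noncompact dual of $X$ the same formula holds for $(-1)^na_n$.
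\end{theorem}

\begin{proof}
By \eqref{dual} and rescaling, it suffices to treat the compact case with $\kappa=1$. Then $A=\pi^2$. By Proposition \ref{prop-heat}, $a_n$ is the coefficient of $t^{n+N}$ in $F(w)$. Lemma \ref{lem-indep} (i) and Proposition \ref{prop-res} show that $F(w)\in\mathcal S_A$, $\partial_-F(w)=0$ and
$$
\partial_+F(w)=(-1)^b\chi\vol(Z)\,\pi^{(D-3)/2}\,t^{N-(D-1)/2}+\cdots .
$$
Therefore \eqref{S} gives
$$
a_n=\bigl((-1)^b\chi\vol(Z)\,\pi^{(D-3)/2}+O(1/n)\bigr)\ph{n+(D-1)/2}\,\pi^{-2n-D+1},
$$
which is \eqref{asym}, because $b=(m-1)/2$.
\end{proof}

Taking $\chi=1$, we obtain \eqref{main}. Now let $X=X_0\times X_1\times\cdots\times X_s$ be an arbitrary symmetric space, where $X_0$ is Euclidean and $X_1,\ldots,X_s$ are irreducible, of either type and with arbitrary scales. Let $L_0$ be the scalar Laplacian of $X_0$, and $L_i$ any homogeneous Laplacian on $X_i$ for $i\geq1$. We consider $L=L_0+\cdots+L_s$ on the exterior tensor product of the bundles. This includes the scalar Laplacian of every symmetric space, and every homogeneous Laplacian on an irreducible one.

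\begin{theorem}\label{thm-gen}
If all of $X_1,\ldots,X_s$ are even, then the heat coefficients of $L$ satisfy $|a_n|\leq C^{n+1}/n!$ for some $C$. Otherwise, let $\kappa$ be the largest absolute value of the sectional curvatures of the odd factors, and put $A=\pi^2/\kappa$. Then there exist $\omega\in[A,4A]$, an integer $l$, and constants $(C_+,C_-)\neq(0,0)$ such that
\begin{equation}\label{asym2}
a_n=\bigl(C_++(-1)^nC_-+O(1/n)\bigr)\,\Gamma(n+l+\tfrac12)\,\omega^{-n}.
\end{equation}
We have $C_-=0$ if all odd factors are compact, and $C_+=0$ if all are noncompact. For the scalar Laplacian we have $\omega=A$.
\end{theorem}

\begin{proof}
The heat series of $L$ is the product of the heat series $f_1,\ldots,f_s$ of $L_1,\ldots,L_s$. None of these is zero, since the constant term is the rank of the bundle. The first assertion follows from Proposition \ref{prop-heat} and \eqref{dual}.

Suppose that there is an odd factor. By Lemma \ref{lem-geo}, the longest noncompact roots of such a factor have squared length at most $\kappa$, so \eqref{adm} holds for every factor with the same $A$. Hence $f_i=t^{-N_i}F_i(w)$ with non-zero polynomials $F_i$ over $\mathcal O_A$, as follows. For an even factor we take $N_i=0$ and the constant polynomial $F_i=f_i$. For a compact odd factor we use Proposition \ref{prop-heat}, and only $Y_\nu$ with $A\leq\nu\leq4A$ occur. For a noncompact odd factor we use in addition \eqref{dual} and $w_\nu(-t)=w_{-\nu}(t)$, and only $Y_\nu$ with $A\leq-\nu\leq4A$ occur.

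Choose an odd factor $X_i$ on which the value $\kappa$ is attained. By Proposition \ref{prop-res} (after rescaling), $F_i$ involves $Y_{4A}$ or $Y_{-4A}$, and in the scalar case it also involves $Y_A$ or $Y_{-A}$. As $\mathcal O_A$ is an integral domain, the same is true of $F=F_1\cdots F_s$.

Let $\omega$ be the least value of $|\nu|$ for which $F$ involves $Y_\nu$. Then $A\leq\omega\leq4A$, and $\omega=A$ in the scalar case. By Lemma \ref{lem-indep}, we have $F(w)\in\mathcal S_\omega$, and the two series $g^\pm=(\partial F/\partial Y_{\pm\omega})(w)$ are not both zero. Since $a_n$ is the coefficient of $t^{n+N_1+\cdots+N_s}$ in $F(w)$, the first index $j$ with $(g_j^+,g_j^-)\neq(0,0)$ in \eqref{S} gives \eqref{asym2}. If all odd factors are compact, then $g^-=0$, and if all are noncompact, then $g^+=0$.
\end{proof}

In particular the conjecture of Gilkey and Miatello holds:

\begin{corollary}\label{cor}
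Let $X$ be a symmetric space of noncompact type whose Plancherel density is not a polynomial, or the compact dual of such a space. With $\kappa$ as in Theorem \ref{thm-gen}, the heat coefficients of the scalar Laplacian satisfy
$$
|a_n|\sim c\,n^{l-1/2}\Bigl(\frac{\kappa}{\pi^2}\Bigr)^nn!
$$
for some $c>0$ and some integer $l$. Hence $(|a_n|/n!)^{1/n}\to\kappa/\pi^2$.
\end{corollary}

\begin{example}\label{ex-1}
If $X$ is compact, of rank one and of even dimension $d$, then $Z$ is the whole unit sphere. Thus \eqref{main} becomes
$$
a_n\sim\frac{2(-1)^{(m-1)/2}}{\sqrt\pi\,\Gamma(d/2)}\,\Gamma\Bigl(n+\frac{d-1}2\Bigr)\Bigl(\frac\kappa{\pi^2}\Bigr)^n,
$$
where $m=d-1$ for the sphere, and $m=1,3,7$ for the complex and quaternionic projective spaces and the Cayley plane. For $S^2$ this agrees with \eqref{S2}.
\end{example}

\begin{example}\label{ex-2}
Let $X=SU(k)/SO(k)$. Then $b=0$, and $e_1$ generates the rotations of a plane in $\mathbb R^k$. So $O$ is the set of decomposable unit vectors in $\Lambda^2\mathbb R^k$, that is, the Grassmannian of oriented planes. It has dimension $2k-4$ and volume $|S^{k-1}||S^{k-2}|/2\pi$. By Lemma \ref{lem-geo},
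$$
D=2k-3,\qquad \vol(Z)=\frac12|S^{k-1}||S^{k-2}|=\frac{(2\pi)^{k-1}}{(k-2)!},
$$
and \eqref{SUSO} follows. For $k=3$ and $\kappa=1$, formula \eqref{fG} gives the heat series $e^{ct}(g+2tg')$ with $g$ as in \eqref{S2}, from which \eqref{SUSO} can be checked directly.
\end{example}

\begin{example}\label{ex-3}
The element $\exp2\pi e_1$ acts as $-1$ on $\mf p_{1/2}$, and trivially on the other summands of $\mf p$ in \eqref{kp}. Hence, for the Hodge Laplacian on $p$-forms, the number $\chi$ in \eqref{asym} is the coefficient of $z^p$ in
$$
(1+z)^{d-D+m}(1-z)^{D-m}.
$$
For the complex projective plane this polynomial is $(1-z^2)^2$, so $\chi=0$ for $p=1$. Theorem \ref{thm-gen} shows that the coefficients nevertheless grow factorially.
\end{example}

\section{The convergence of the heat series}\label{sec-7}

Theorem \ref{thm-gen} implies that {\it the heat series of the scalar Laplacian of a symmetric space has a positive radius of convergence if and only if all irreducible factors are even}. Gilkey and Miatello \cite{GM} constructed reducible non-flat spaces with only finitely many non-zero heat coefficients. We now see that no such example can have an odd factor, however the types and the scales of the factors are chosen.

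The shape of \eqref{asym2} cannot be simplified in general. For the product of the unit sphere $S^2$ and its noncompact dual, the heat series is $g(t)g(-t)$. Here $a_n=0$ for all odd $n$, so both $C_+$ and $C_-$ are needed.

The upper bound $4A$ for $\omega$ is also attained. On $S^2=SU(2)/U(1)$, let $\tau$ be the sum of the characters of weights $0$ and $\beta/2$, and choose $B$ so that both constants $c_i$ in \eqref{fG} vanish. The even part of $\psi_1+\psi_2$ is $(\beta/2)\cot(\beta/4)$, and therefore
$$
a_n=-4\zeta(2n)\ph{n}(4\pi^2)^{-n}\qquad(n\geq1).
$$
In this example the holonomy along a great circle has trace zero, and the growth is governed by the great circles traversed twice.

On a reducible space, Theorem \ref{thm-gen} requires the bundle to be an exterior tensor product. For a direct sum of such bundles the heat series is still of the form $t^{-N}F(w)$, but our argument does not show that $F$ is non-constant. It would be interesting to know whether the same dichotomy holds in that generality.

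\end{document}
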